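\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\tK}{\widetilde K}
\newcommand{\tD}{\widetilde D}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{Nonuniqueness of least energy solutions of Neumann Lane--Emden systems in balls and annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider least energy solutions of
\[
-\Delta u=|v|^{q-1}v,\quad -\Delta v=|u|^{p-1}u\quad\text{in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\quad\text{on }\partial\Omega,
\]
where $\Omega\subset\R^N$ is a ball or an annulus. Salda\~na and Tavares proved that they are foliated Schwarz symmetric and asked whether they are unique up to rotations. The answer is negative in every ball and annulus with $N\geq3$, because for some subcritical exponents no least energy solution is odd. In every ball and annulus with $N\geq4$, uniqueness fails even up to rotations and sign. The proof rests on a sharp Sobolev inequality with a remainder term, which forces a jump in the shape of the solutions. We also show that, for $pq<1$, least energy solutions in the disc are odd and unique up to rotations.
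\end{abstract}

\section{Introduction}

Let $N\geq2$ and let $\Omega\subset\R^N$ be the unit ball, in which case we set $\delta:=0$, or an annulus $\{\delta<|x|<1\}$ with $\delta\in(0,1)$. We study the system
\begin{equation}\label{S}
-\Delta u=|v|^{q-1}v,\quad -\Delta v=|u|^{p-1}u\quad\text{in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\quad\text{on }\partial\Omega,
\end{equation}
with subcritical exponents:
\begin{equation}\label{sub}
p,q>0,\qquad pq\neq1,\qquad \frac1{p+1}+\frac1{q+1}>\frac{N-2}N .
\end{equation}
Both components of a nontrivial solution change sign. A \emph{least energy solution} minimizes
$\int_\Omega\nabla u\cdot\nabla v-\frac{|u|^{p+1}}{p+1}-\frac{|v|^{q+1}}{q+1}\,dx$
among nontrivial solutions.

Salda\~na and Tavares \cite[Theorem 1.1]{ST} showed that least energy solutions exist, are classical, and are not radial. They also showed that these solutions are \emph{foliated Schwarz symmetric}: for some unit vector $e$, both components depend only on $|x|$ and on the angle between $x$ and $e$, and are nonincreasing in that angle. The case $p=q<1$ is due to Parini and Weth \cite{PW}. The first open question in \cite{ST} is whether least energy solutions are unique up to rotations.

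Later, Pistoia, Schiera, and Tavares \cite{PST} extended existence and these symmetry results to a bounded part of the critical hyperbola, and Salda\~na, Schiera, and Tavares \cite{SST} studied the dependence on $(p,q)$. Wu and Zou \cite{WZ} recently proved that in a ball the least energy \emph{radial} solution is unique up to sign. For the related scalar Poincar\'e--Sobolev inequality with the constraint $\int u=0$, Gir\~ao and Weth \cite{GW} proved that extremals in a ball are odd and essentially unique near the linear case, and that they are not odd for large exponents if $N=2$. None of these results decides the question for \eqref{S}.

We answer it negatively. Since $(-u,-v)$ is a least energy solution whenever $(u,v)$ is, the question has two versions: uniqueness up to rotations, and uniqueness up to rotations and sign. To distinguish solutions we use
\[
m(v):=\frac{\min\big\{\int_\Omega(v^+)^{q+1},\ \int_\Omega(v^-)^{q+1}\big\}}{\int_\Omega|v|^{q+1}}\in\Big(0,\frac12\Big].
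\]
This number is invariant under $O(N)$ and under $v\mapsto-v$. It equals $\frac12$ if $-v=v\circ A$ for some $A\in O(N)$. For $N\geq3$ and $q>\frac2{N-2}$, let $(p^*(q),q)$ be the point on the critical hyperbola, so that
\[
p^*(q)+1=\frac{N(q+1)}{(N-2)q-2}.
\]

\begin{theo}[Nonuniqueness up to rotations and sign]\label{main}
Let $\Omega$ be any ball or annulus in dimension $N\geq4$, or an annulus with $\delta\geq\frac45$ in dimension $N=3$. There are $N<q_1<q_2$ and $m_0,\eps_0>0$ with the following property. For every $\eps\in(0,\eps_0)$ there is $q_\eps\in(q_1,q_2)$ such that $(p,q)=(p^*(q_\eps)-\eps,q_\eps)$ satisfies \eqref{sub} and \eqref{S} has two least energy solutions $(u_\eps,v_\eps)$ and $(\hat u_\eps,\hat v_\eps)$ with
\[
m(v_\eps)\geq2m_0,\qquad m(\hat v_\eps)\leq m_0,\qquad \lim_{\eps\to0}m(\hat v_\eps)=0.
\]
In particular, no orthogonal transformation or change of sign carries one to the other.
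\end{theo}

The first version of the question has a negative answer for all $N\geq3$, owing to a second symmetry breaking.

\begin{theo}[Loss of oddness]\label{notodd}
Let $\Omega$ be any ball or annulus in dimension $N\geq3$. There is $q_0$ such that, for each $q\geq q_0$, we have $m(v)\to0$ as $p\uparrow p^*(q)$, uniformly over least energy solutions $(u,v)$. Hence, for $p<p^*(q)$ close to $p^*(q)$, no least energy solution is odd, and $(-u,-v)$ is not a rotation of $(u,v)$.
\end{theo}

In contrast, for sublinear systems in the disc the description in \cite{ST} can be completed to a classification.

\begin{theo}[The disc]\label{disc}
If $\Omega$ is the unit disc in $\R^2$ and $pq<1$, then the least energy solution is unique up to rotations. After a rotation, $u$ and $v$ are odd in $x_1$, even in $x_2$, and positive for $x_1>0$.
\end{theo}

We work in the dual framework of \cite{ST,PST,SST}, in which least energy solutions are the maximizers of a quotient with supremum $D_{p,q}$. On the critical hyperbola, functions concentrating at one boundary point show that $D_{p,q}\geq L_q$, where $L_q$ is the corresponding constant of the half-space. Such functions gain from the curvature of the boundary and lose from the zero-average constraint. Our main estimate, Corollary \ref{gap}, shows that for $q>N$ the loss prevails for \emph{every} function with small $m$. It follows from a refinement of the Cherrier-type inequality in \cite{PST}, with no loss in the leading constant. As a result, just below the hyperbola there is an interval of values that $m(v)$ never takes.

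For large $q$, the value $m(v)$ lies below this interval. For $q$ slightly larger than $N\geq4$ it lies above, because $D_{p,q}>L_q$ still holds at the borderline $q=N$, where gain and loss have the same order. The test function argument of \cite{PST} needs $p,q<N$. At $q=N$ we compare the two coefficients, although the limit profile is not explicit. Theorem \ref{main} then follows by connectedness.

We do not decide uniqueness up to rotations and sign when $N=3$ and $\delta<\frac45$. Our proof of Theorem \ref{disc} does not apply to $pq>1$ or to other radial domains.

Section \ref{sec:var} contains the variational framework. Section \ref{sec:ineq} proves the sharp inequality and Theorem \ref{notodd}. Theorem \ref{main} is proved in Section \ref{sec:non}, and Theorem \ref{disc} in Section \ref{sec:disc}.

\subsection{Notation}
We set $\alpha:=\frac{p+1}p$, $\beta:=\frac{q+1}q$, and $X^s:=\{h\in L^s(\Omega):\int_\Omega h=0\}$. For $h\in X^s$ with $s>1$, $Kh\in W^{2,s}(\Omega)$ is the zero-average solution of $-\Delta w=h$ in $\Omega$, $\partial_\nu w=0$ on $\partial\Omega$. We write $\omega_N:=|B_1|$, $\sigma:=N\omega_N$, and, for $N\geq3$, $\Phi(x):=|x|^{2-N}/((N-2)\sigma)$. The letter $r$ stands for $p^*(q)+1$; thus $\frac1\beta-\frac1r=\frac2N$.

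\section{Variational framework}\label{sec:var}

\subsection{The dual quotient}
For $(p,q)$ on or below the critical hyperbola, let
\[
D_{p,q}:=\sup\Big\{\int_\Omega fKg:\ f\in X^\alpha,\ g\in X^\beta,\ \|f\|_\alpha=\|g\|_\beta=1\Big\},\qquad D_q^*:=D_{p^*(q),q}.
\]
We use the following facts from \cite[Section 2]{SST}. Under \eqref{sub} the supremum is attained. Every maximizer has the form $f=|u|^{p-1}u$, $g=|v|^{q-1}v$, where $u,v\in C^2(\overline\Omega)$ and
\begin{equation}\label{EL}
D_{p,q}u-Kg\quad\text{and}\quad D_{p,q}v-Kf\quad\text{are constant.}
\end{equation}
The least energy solutions are exactly the pairs $(c_1u,c_2v)$ obtained in this way, where $c_1,c_2>0$ depend only on $p,q,\Omega$. Note that $m(v)=\min\{\|g^+\|_\beta^\beta,\|g^-\|_\beta^\beta\}$.

\begin{lemma}\label{closed}
The map $(p,q)\mapsto D_{p,q}$ is lower semicontinuous. Suppose that $(p_n,q_n)\to(p,q)$, that all these pairs satisfy \eqref{sub}, and that $(u_n,v_n)$ are corresponding least energy solutions. Then, along a subsequence, $m(v_n)\to m(v)$ for some least energy solution $(u,v)$ with exponents $(p,q)$.
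\end{lemma}

\begin{proof}
By density, $D_{p,q}$ is the supremum of $\int fKg/(\|f\|_\alpha\|g\|_\beta)$ over bounded nonzero $f,g$ with zero average. Each of these quotients is continuous in $(p,q)$, which gives the first claim.

Normalize $(u_n,v_n)$ as in \eqref{EL}. For each $s<\beta$, the functions $g_n$ are bounded in $L^s$ for large $n$. By \eqref{sub}, $(Kg_n)$ is therefore precompact in $L^t$ for some $t>p+1$. Hence $D_{p_n,q_n}$ is bounded, and it is bounded away from zero by the first claim. Since $\|u_n\|_{p_n+1}=1$, \eqref{EL} shows that a subsequence of $(u_n)$ converges in $L^t$ and a.e. to some $u$. Vitali's theorem gives $f_n\to f:=|u|^{p-1}u$ in $L^\alpha$ and $\int(u_n^\pm)^{p_n+1}\to\int(u^\pm)^{p+1}$. The same holds for $v_n$ and $g_n$. Thus $m(v_n)\to m(v)$, the limit $(f,g)$ is admissible, and $\int fKg=\lim D_{p_n,q_n}\geq D_{p,q}$.
\end{proof}

\subsection{The Green function}
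From here to the end of Section \ref{sec:non}, $N\geq3$. Let $G$ be the symmetric Neumann Green function with zero average. It satisfies $|G(x,y)|\leq C|x-y|^{2-N}$ \cite[Proposition 9]{DRW}, and, for $w\in C^2(\overline\Omega)$,
\begin{equation}\label{rep}
w(x)-\frac1{|\Omega|}\int_\Omega w=\int_\Omega G(x,\cdot)(-\Delta w)+\int_{\partial\Omega}G(x,\cdot)\,\partial_\nu w .
\end{equation}
Let $\{|x|=a\}$ be a component of $\partial\Omega$, and let $\Sigma\subset\overline\Omega\setminus\{0\}$ be a compact set meeting no other component. Put $k(x):=a/|x|$ and $x^*:=k(x)^2x$. The inversion $x\mapsto x^*$ has Jacobian $k^{2N}$, and
\begin{equation}\label{inv}
|x^*-y^*|=k(x)k(y)|x-y|,\qquad \frac{|x-y^*|^2}{k(y)^2}=\frac{|x^*-y|^2}{k(x)^2}=|x-y|^2+\frac{(a^2-|x|^2)(a^2-|y|^2)}{a^2}.
\end{equation}
For $x,y\in\Sigma$, the points $x$ and $y^*$ lie on opposite sides of the sphere, so
\begin{equation}\label{inv2}
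|x-y|+|k(x)-1|+|k(y)-1|\leq C|x-y^*|.
\end{equation}

\begin{lemma}\label{green}
For each $\theta\in(0,1)$ there is $C$ such that
\[
|G(x,y)-\Phi(x-y)-\Phi(x-y^*)|\leq C|x-y|^{2+\theta-N}\qquad\text{for }x,y\in\Sigma\cap\Omega,\ x\ne y.
\]
\end{lemma}

\begin{proof}
Let $w:=G(\cdot,y)-\Phi(\cdot-y)-k(y)^{N-2}\Phi(\cdot-y^*)$. Then $\Delta w$ is constant and the average of $w$ is bounded uniformly in $y$. For $|\xi|=a$ we have $|\xi-y^*|=k(y)|\xi-y|$ and
\[
2\xi\cdot(\xi-y)=|\xi-y|^2+a^2-|y|^2,\qquad 2\xi\cdot(\xi-y^*)=k(y)^2\big(|\xi-y|^2-a^2+|y|^2\big).
\]
Hence $\xi\cdot\nabla w(\xi)=\sigma^{-1}|\xi-y|^{2-N}$. On the other boundary component, if there is one, $\partial_\nu w$ is uniformly bounded. By \eqref{rep},
\[
|w(x)|\leq C+C\int_{\partial\Omega}|x-\xi|^{2-N}|y-\xi|^{2-N}\,d\xi .
\]
The integrand is at most $C|x-y|^{2+\theta-N}\min\{|x-\xi|,|y-\xi|\}^{2-N-\theta}$, and the last factor has bounded integral since $\theta<1$. Finally, \eqref{inv2} allows us to replace $k(y)^{N-2}$ by $1$.
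\end{proof}

\subsection{The concentration level}
Let $H_q$ be the norm of $h\mapsto\Phi*h$ from $L^\beta(\R^N)$ to $L^r(\R^N)$. It is finite by the Hardy--Littlewood--Sobolev inequality, and by the Riesz rearrangement inequality it can be computed on nonnegative radial functions. Set $L_q:=2^{2/N}H_q$.

\begin{lemma}\label{level}
The function $q\mapsto L_q$ is continuous and tends to $\infty$ as $q\to\infty$. Moreover, $D_q^*\geq L_q$ and
\begin{equation}\label{young}
\omega_N^{2/N}L_q\leq\frac{(2/N)^{2/N}}{N-2}\Big(\frac{(N-2)(r+q+1)}{N^2}\Big)^{1-2/N}.
\end{equation}
\end{lemma}

\begin{proof}
By the Riesz--Thorin theorem, $\log H_q$ is convex in $1/\beta$, hence continuous. As $q\to\infty$ we have $r\to\frac N{N-2}$. Since $\Phi*\mathbf 1_{B_1}\notin L^{N/(N-2)}(\R^N)$, Fatou's lemma gives $H_q\to\infty$.

Let $p=p^*(q)$, so that $\frac1\alpha+\frac1\beta=1+\frac2N$. Take nonzero radial $f,g\geq0$, bounded and compactly supported, and $|x_0|=1$. Test $D_q^*$ with $\tau^{-N/\alpha}f(\frac{x-x_0}\tau)$ and $\tau^{-N/\beta}g(\frac{x-x_0}\tau)$ minus their averages. These averages tend to $0$ as $\tau\to0$, and $G$ annihilates constants. By Lemma \ref{green}, $\tau^{N-2}G(x_0+\tau\xi,x_0+\tau\eta)\to\Phi(\xi-\eta)+\Phi(\xi-\bar\eta)$, where $\bar\eta$ is the mirror image of $\eta$ in the boundary of the limiting half-space. By dominated convergence the quotient tends to
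\[
\frac{\frac12\int_{\R^N}f\,(\Phi*g)}{2^{-1/\alpha-1/\beta}\|f\|_{L^\alpha(\R^N)}\|g\|_{L^\beta(\R^N)}}.
\]
Therefore $D_q^*\geq L_q$.

For radial $h$, Newton's formula reads
\begin{equation}\label{newton}
(\Phi*h)(\rho)=\frac1{N-2}\int_0^\infty\max\{\rho,s\}^{2-N}h(s)s^{N-1}\,ds.
\end{equation}
Thus $(N-2)\rho^{N/r}(\Phi*h)$ is the convolution of $\rho^{N/\beta}h$ with $\min\{\rho^{N/r},\rho^{-N/(q+1)}\}$ on the multiplicative group $((0,\infty),d\rho/\rho)$. The $L^{N/(N-2)}$ norm of this kernel is the last factor in \eqref{young}. Young's inequality gives \eqref{young}, since polar coordinates contribute the factor $\sigma^{-2/N}$.
\end{proof}

\section{A sharp inequality and the loss of oddness}\label{sec:ineq}

Set $q_*:=N$ if $N\geq4$ and $q_*:=11$ if $N=3$. For $q\geq q_*$ we have $\frac N{N-2}<r\leq N+1$. For $0\leq\theta<1$ let
\[
\cI_\theta g(x):=\int_\Omega|x-y|^{2+\theta-N}|g(y)|\,dy.
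\]

\begin{prop}\label{sharp}
For each $\theta\in(0,1)$ there is $C=C(\Omega,\theta)$ such that, for all $q\geq q_*$ and $g\in X^\beta$,
\[
\|Kg\|_r^r\leq L_q^r\big(\|g^+\|_\beta^r+\|g^-\|_\beta^r\big)+C\,\mathcal R_\theta(g),\qquad \mathcal R_\theta(g):=\int_\Omega(\cI_0g)^{r-1}\,\cI_\theta g .
\]
\end{prop}

\begin{proof}
Choose smooth $\eta_1,\eta_2\geq0$ with $\eta_1+\eta_2=1$, where $\eta_1$ vanishes near $\{|x|=\delta\}$ and $\eta_2$ vanishes near $\{|x|=1\}$. The functions $\chi_j:=\eta_j(\eta_1^r+\eta_2^r)^{-1/r}$ are Lipschitz, uniformly in $r$, and $\chi_1^r+\chi_2^r=1$. We claim that, for $\chi=\chi_j$,
\begin{equation}\label{loc}
\|\chi(Kg)^+\|_r^r\leq L_q^r\|\chi g^+\|_\beta^r+C\,\mathcal R_\theta(g).
\end{equation}
Since $r>\beta$, Minkowski's inequality gives $\sum_j\|\chi_jg^+\|_\beta^r\leq\|g^+\|_\beta^r$. So the proposition follows by summing \eqref{loc} over $j$, for $g$ and for $-g$.

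Let $h:=\chi g^+$ and $\Sigma:=\overline\Omega\cap\operatorname{supp}\chi$, and suppose first that $\Sigma$ meets $\partial\Omega$. The Lipschitz bound for $\chi$, the bound for $|G|$, and Lemma \ref{green} give
\begin{equation}\label{pt}
\chi(x)(Kg)^+(x)\leq\int_\Sigma\big(\Phi(x-y)+\Phi(x-y^*)\big)h(y)\,dy+C\,\cI_\theta g(x)\qquad\text{for a.e. }x\in\Sigma .
\end{equation}
Define $\tilde h:=h$ on $\Sigma$, $\tilde h(y^*):=k(y)^{-2N/\beta}h(y)$ for $y\in\Sigma$, and $\tilde h:=0$ elsewhere. Then $\int_{\R^N}\tilde h^\beta=2\|h\|_\beta^\beta$. Let $W:=\Phi*\tilde h$, $W^*(x):=k(x)^{2N/r}W(x^*)$, and $b:=\frac{2N}{q+1}$. Using \eqref{inv} and $\frac{2N}r=2(N-2)-b$, we find for $x\in\Sigma$ that
\begin{align*}
W(x)&=\int_\Sigma\Big(\Phi(x-y)+k(y)^b\,\Phi(x-y^*)\Big)h(y)\,dy,\\
W^*(x)&=\int_\Sigma\Big(\Big(\frac{k(x)}{k(y)}\Big)^{N-2-b}\Phi(x-y)+k(x)^{N-2-b}k(y)^{N-2}\,\Phi(x-y^*)\Big)h(y)\,dy .
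\end{align*}
The coefficients of $\Phi(x-y)$ are $1+O(|x-y|)$, and those of $\Phi(x-y^*)$ are $1+O(|x-y^*|)$, uniformly in $q$. By \eqref{inv2} and \eqref{pt},
\[
\chi(Kg)^+\leq\min\{W,W^*\}+C\,\cI_\theta g\qquad\text{in }\Sigma.
\]
If $a_1\leq a_2+a_3$ with $a_i\geq0$, then $a_1^r\leq a_2^r+ra_1^{r-1}a_3$. Since $|Kg|\leq C\,\cI_0g$, we obtain
\[
2\|\chi(Kg)^+\|_r^r\leq\int_\Sigma\big(W^r+(W^*)^r\big)+C\,\mathcal R_\theta(g)
\leq\int_{\R^N}W^r+C\,\mathcal R_\theta(g).
\]
The last integral is at most $2^{r/\beta}H_q^r\|h\|_\beta^r=2L_q^r\|h\|_\beta^r$, which proves \eqref{loc}.

The remaining case is $\chi_2$ in the ball. There $G(x,y)-\Phi(x-y)$ is bounded on $\Sigma\times\Sigma$, and the same argument with $W:=\Phi*h$ and no inversion gives \eqref{loc} with $H_q<L_q$ in place of $L_q$.
\end{proof}

\begin{coro}\label{gap}
Let $c_N:=1-2^{-2/(N-2)}$. For $g\in X^\beta$ with $\|g\|_\beta=1$, write $m:=\min\{\|g^+\|_\beta^\beta,\|g^-\|_\beta^\beta\}$.
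\begin{itemize}
\item[(i)] For each compact $J\subset(q_*,\infty)$ there are $C,\eta>0$ such that, for all $q\in J$ and all such $g$,
\[
\|Kg\|_r^r\leq L_q^r(1-c_Nm)+Cm^{1+\eta}.
\]
\item[(ii)] There is $q_0>q_*$ such that $\|Kg\|_r^r\leq L_q^r(1-\frac12c_Nm)$ for all $q\geq q_0$ and all such $g$.
\end{itemize}
\end{coro}

\begin{proof}
As $r/\beta\geq\frac N{N-2}$ and $m\leq\frac12$,
\[
\|g^+\|_\beta^r+\|g^-\|_\beta^r=m^{r/\beta}+(1-m)^{r/\beta}\leq1-c_Nm .
\]
The zero average gives $\|g\|_1=2\|g^\pm\|_1\leq Cm^{1/\beta}$, with $C$ independent of $q$. Define $s_1,s_2$ by $\frac N{s_1}=\frac{N+\theta}r$ and $\frac N{s_2}=\frac{N+\theta}r-\theta$; the latter is positive since $r\leq N+1$. Then $\frac{r-1}{s_1}+\frac1{s_2}=1$, so
\[
\mathcal R_\theta(g)\leq\|\cI_0g\|_{s_1}^{r-1}\|\cI_\theta g\|_{s_2}.
\]

(i) Since $q>N$ and $r>\beta$, we can choose $\theta$ with $\frac Nq<\theta<\min\{1,\frac{Nr}{q+1}\}$. Define $t$ by $\frac Nt=\frac N\beta+\frac\theta r$. Then $1<t<\beta$, $\frac N{s_1}=\frac Nt-2$, and $\frac N{s_2}=\frac Nt-2-\theta$. The Hardy--Littlewood--Sobolev inequality and interpolation between $L^1$ and $L^\beta$ yield
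\[
\mathcal R_\theta(g)\leq C\|g\|_t^r\leq C\|g\|_1^{\theta(q+1)/N}\leq Cm^{\theta q/N},
\]
and $\theta q/N>1$. The same $\theta$ works in a neighborhood of $q$, with uniform constants. A finite cover of $J$ gives (i).

(ii) Take $\theta=\frac12$. As $q\to\infty$, $\frac{N+\theta}r$ tends to a number larger than $N-2$. Hence, for large $q$, $s_1$ and $s_2$ stay below and away from $\frac N{N-2}$ and $\frac N{N-2-\theta}$, respectively. Minkowski's integral inequality gives $\mathcal R_\theta(g)\leq C\|g\|_1^r\leq Cm$, with $C$ independent of $q$. The claim follows because $L_q\to\infty$.
\end{proof}

Since $m>0$, part (ii) and Lemma \ref{level} also show that, for $q\geq q_0$, we have $D_q^*=L_q$ and this supremum is not attained.

We pass to subcritical exponents as follows. Let $q_n\to q$, $\eps_n\downarrow0$, $p_n:=p^*(q_n)-\eps_n$, and $r_n:=p^*(q_n)+1$. Let $(f_n,g_n)$ be maximizers for $D_{p_n,q_n}$. By Lemmas \ref{closed} and \ref{level} and H\"older's inequality,
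\begin{equation}\label{lim}
L_q\leq D_q^*\leq\liminf_{n\to\infty} D_{p_n,q_n}\leq\liminf_{n\to\infty}\|Kg_n\|_{p_n+1}\leq\liminf_{n\to\infty}\|Kg_n\|_{r_n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{notodd}]
Take $q_n=q\geq q_0$. Then \eqref{lim} and Corollary \ref{gap}(ii) force $m(v_n)\to0$ for any sequence of least energy solutions.
\end{proof}

\section{Nonuniqueness of least energy solutions}\label{sec:non}

\begin{prop}\label{strict}
Under the assumptions of Theorem \ref{main}, $D^*_{q_*}>L_{q_*}$.
\end{prop}

The next two subsections prove this proposition. In both of them, $q=q_*$ and $p=p^*(q)$.

\subsection{Thin annuli}
Assume that $N\geq4$ and $\delta^{N/2}\geq\frac35$, or that $N=3$ and $\delta\geq\frac45$. Minimizing the Rayleigh quotient among functions $\psi(|x|)x_1/|x|$ gives a Neumann eigenfunction $\varphi$ of this form. Testing with $\psi=1$ shows that its eigenvalue satisfies $\mu\leq\frac{N-1}{|\Omega|}\int_\Omega|x|^{-2}$. We test $D_q^*$ with $\varphi$ and $|\varphi|^{q-1}\varphi$, and apply H\"older's inequality to the radial factor, using $q+1>\alpha$. This gives
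\begin{equation}\label{eig}
\omega_N^{2/N}D_q^*\geq\omega_N^{2/N}\frac{\|\varphi\|_{q+1}}{\mu\|\varphi\|_\alpha}\geq\frac{\varrho}{\mu}\,(1-\delta^N)^{-2/N},
\end{equation}
where $\varrho\geq1$ is the ratio of the $L^{q+1}$ and $L^\alpha$ norms of $x_1$ for the uniform probability measure on $\mathbb S^{N-1}$.

If $N\geq4$ and $s:=\delta^{N/2}$, Jensen's inequality gives
\[
\frac\mu{N-1}\leq\Big(\frac1{|\Omega|}\int_\Omega|x|^{-N/2}\Big)^{4/N}=\Big(\frac2{1+s}\Big)^{4/N}.
\]
So the right side of \eqref{eig} is at least $\frac\varrho{N-1}\big(\frac{1+s}{4(1-s)}\big)^{2/N}\geq\frac\varrho{N-1}$. For $q=N$, the base of the last factor in \eqref{young} is $\frac{(N^2-N-2)^2}{N^2(N^2-2N-2)}$. This is less than $1$ if $N\geq5$ and equals $\frac{25}{24}$ if $N=4$.

For $N\geq5$ the proposition now follows from $\log\frac{N-1}{N-2}<\frac5{3N}<\frac2N\log\frac N2$. For $N=4$, comparing the $L^4$ and $L^2$ norms gives $\varrho\geq2^{1/4}$, and $2^{1/4}/3>0.39>\frac12(\frac{25}{48})^{1/2}$.

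For $N=3$ we have $r=4$, $\alpha=\frac43$, $\varrho=13^{-1/12}(\frac73)^{3/4}>1.52$, and $\mu\leq6/(1+\delta+\delta^2)$. If $\delta\geq\frac45$, the right side of \eqref{eig} exceeds $0.99$, whereas that of \eqref{young} is $(\frac{64}{81})^{1/3}<0.93$.

\subsection{Balls and thick annuli}
Now assume $N\geq4$ and $\delta^N\leq\frac9{25}$. Here $q=N$ and $p=\frac{3N+2}{N^2-2N-2}$. Let
\[
\kappa:=\min\{N-3,(N-2)p-3\},\qquad A:=\frac1\kappa+\frac N{N-1}.
\]
Thus $\kappa=1$ if $N=4$, and $\kappa=\frac{2N+2}{N^2-2N-2}$ if $N\geq5$.

By \cite{Lieb,Lions} and \cite[Theorem 2]{HV} (see also \cite[Section 2.2]{PST}), there are positive, radial, decreasing functions $U,V\in C^2(\R^N)$ such that $U=\Phi*V^N$, $V=\Phi*U^p$, the norm $H_q$ is attained at $V^N$, and
\begin{equation}\label{decay}
U(\rho)\leq C(1+\rho)^{2-N},\qquad V(\rho)\leq C(1+\rho)^{-1-\kappa}.
\end{equation}
By \eqref{newton}, $\rho^{N-2}U$ and $\rho^{N-2}V$ are nondecreasing. In particular, $\rho|U'|\leq(N-2)U$ and $\rho|V'|\leq(N-2)V$. The formula
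\[
V(\rho)=\frac{\rho^2}{N-2}\int_0^\infty\max\{1,s\}^{2-N}U(\rho s)^ps^{N-1}\,ds
\]
then shows that $\rho^{(N-2)p-2}V$ is nondecreasing as well. Hence
\begin{equation}\label{mono}
\rho^{1+\kappa}V(\rho)\quad\text{is nondecreasing.}
\end{equation}
The following integrals over $(0,\infty)$ are finite by \eqref{decay}:
\begin{gather*}
E:=\int U^{p+1}\rho^{N-1}=\int V^{N+1}\rho^{N-1},\qquad M:=\int V^N\rho^{N-1},\\
P:=\int U^{p+1}\rho^N,\qquad Q:=\int V^{N+1}\rho^N,\qquad Z:=\int U'V'\rho^N .
\end{gather*}
Extremality means that $L_q=(\sigma E/2)^{-2/N}$.

\begin{lemma}\label{moments}
We have
\[
\int V|U'|\rho^{N-1}=Z-Q,\qquad Z-\frac P{p+1}-\frac Q{N+1}=\frac{4Z}{N+1},\qquad Z\geq\frac{N}{N+1}N^{\frac1N}A^{1-\frac1N}M^{1+\frac1N}.
\]
\end{lemma}

\begin{proof}
The first identity follows by multiplying $-(\rho^{N-1}U')'=V^N\rho^{N-1}$ by $\rho V$ and integrating. The function $\mathcal H:=U'V'+\frac{U^{p+1}}{p+1}+\frac{V^{N+1}}{N+1}$ satisfies $\mathcal H'=-\frac{2(N-1)}\rho U'V'$ and $\rho^{N+1}\mathcal H\to0$ as $\rho\to\infty$. Hence $\int\mathcal H\rho^N=\frac{2(N-1)}{N+1}Z$, which is the second identity.

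Let $y:=\rho V$ and $T(\rho):=\int_\rho^\infty V$. By \eqref{mono}, $y\leq\kappa T$. Since $\rho^{N-1}|U'|=\int_0^\rho V^Ns^{N-1}ds$, Fubini's theorem gives $Z=\int y^{N-1}(y+T)V\,d\rho$. Also $M=\int y^{N-1}V\,d\rho$. Using $T$ as the variable, we obtain for every $\lambda>0$ that
\[
\lambda M-Z\leq\lambda^{N+1}\int_0^1\max_{0\leq y\leq\kappa T}y^{N-1}(1-T-y)\,dT .
\]
The maximum is attained at $y=\min\{\kappa T,\frac{N-1}N(1-T)\}$. Both expressions equal $1/A$ at $T_0:=1/(\kappa A)$. The integrals over $(0,T_0)$ and $(T_0,1)$ are
\[
\frac{A^{-N}}{N+1}\Big(\frac1{N\kappa}+\frac{T_0}{N-1}\Big)\qquad\text{and}\qquad\frac{A^{-N}}{N+1}\cdot\frac{1-T_0}{N-1},
\]
and their sum is $\frac{A^{1-N}}{N(N+1)}$. The choice $\lambda=(NA^{N-1}M)^{1/N}$ gives the inequality.
\end{proof}

We now center $(U,V)$ at a boundary point, in the spirit of \cite{AM,CK,PST}. Let
\[
h_N:=\frac{|\mathbb S^{N-2}|}{|\mathbb S^{N-1}|}=\Big(\int_0^\pi\sin^{N-2}t\,dt\Big)^{-1}.
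\]

\begin{lemma}\label{expansion}
If $\ \frac{4h_N}{N+1}A^{1-1/N}\big(2(1-\delta^N)\big)^{1/N}>1$, then $D_q^*>L_q$.
\end{lemma}

\begin{proof}
The critical quotient is invariant under dilations. We may therefore work in $\Omega_R:=R(\Omega-x_0)$, with $|x_0|=1$ and $R\to\infty$, and let $K$ refer to $\Omega_R$. On the outer sphere, $x\cdot\nu=|x|^2/(2R)$. On all of $\partial\Omega_R$, $|x\cdot\nu|\leq C|x|^2/R$, so that $|\partial_\nu U|\leq CU/R$ and $|\partial_\nu V|\leq CV/R$.

The domain $\Omega_R$ lies in a half-space. The fraction of the half-sphere of radius $\rho$ that it misses is at most $C\rho/R$, and equals $h_N\rho/R+o(1/R)$ for fixed $\rho$. By dominated convergence,
\[
\int_{\Omega_R}U^{p+1}=\frac\sigma2\Big(E-\frac{h_NP}R\Big)+o(R^{-1}),\qquad
\int_{\Omega_R}V^{N+1}=\frac\sigma2\Big(E-\frac{h_NQ}R\Big)+o(R^{-1}).
\]
Let $f:=U^p$ and $g:=V^N$, with averages $\bar f$ and $\bar g$ over $\Omega_R$. Then $\bar g\leq\sigma M/(2|\Omega_R|)$. Since $\int_{B_\rho}f=\sigma\rho^{N-1}|V'(\rho)|$, we also have $\bar f\leq CR^{-3-\kappa}$. Now $(3+\kappa)\alpha>N+1$, because the left side is $\frac{40}7$ if $N=4$ and $N+1+\kappa$ if $N\geq5$. Using $|a-b|^s\leq a^s+b^s$ for $a,b\geq0$, we get
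\begin{align}
\|f-\bar f\|_\alpha^\alpha&\leq\frac\sigma2\Big(E-\frac{h_NP}R\Big)+o(R^{-1}),\label{n1}\\
\|g-\bar g\|_\beta^\beta&\leq\frac\sigma2\Big(E-\frac{h_NQ}R+\frac{M^{1+1/N}}R\Big(\frac N{2(1-\delta^N)}\Big)^{1/N}\Big)+o(R^{-1}).\label{n2}
\end{align}

Write $K(g-\bar g)=U+w+\text{const}$, with $\int_{\Omega_R}w=0$. Then $\Delta w=\bar g$ and $\partial_\nu w=-\partial_\nu U$. The bound for $|G|$ is scale invariant, and the part of $\partial\Omega_R$ in any ball of radius $s$ has area at most $Cs^{N-1}$. As $N\geq4$, \eqref{rep} gives
\[
|w(x)|\leq\frac CR\int_{\partial\Omega_R}|x-\xi|^{2-N}|\xi|^{2-N}\,d\xi\leq\frac CR|x|^{3-N}.
\]
Green's identity, with $f=-\Delta V$, yields
\[
\int_{\Omega_R}(f-\bar f)K(g-\bar g)=\int_{\Omega_R}U^{p+1}-\int_{\partial\Omega_R}V\partial_\nu U-\int_{\Omega_R}(\bar fU+\bar gV)-\int_{\partial\Omega_R}w\,\partial_\nu V .
\]
By \eqref{decay}, the third term is $O(R^{-1-\kappa})$, and so is the contribution of the inner sphere to the second. The fourth is bounded by $CR^{-2}\int_0^{2R}(1+\rho)^{-\kappa}d\rho=o(R^{-1})$. On the outer sphere, $-\partial_\nu U=\rho|U'|/(2R)$ with $\rho=|x|$, and the area element is $\sigma h_N\rho^{N-2}(1-\frac{\rho^2}{4R^2})^{(N-3)/2}d\rho$. By Lemma \ref{moments},
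\begin{equation}\label{n3}
\int_{\Omega_R}(f-\bar f)K(g-\bar g)=\frac\sigma2\Big(E+\frac{h_N}R(Z-P-Q)\Big)+o(R^{-1}).
\end{equation}
Combining \eqref{n1}--\eqref{n3} with the second identity in Lemma \ref{moments}, we arrive at
\[
\frac{D_q^*}{L_q}\geq1+\frac1{(N+1)ER}\Big(4h_NZ-N\Big(\frac N{2(1-\delta^N)}\Big)^{1/N}M^{1+1/N}\Big)+o(R^{-1}).
\]
The coefficient of $1/R$ is positive by the lower bound for $Z$ and the hypothesis.
\end{proof}

It remains to check that hypothesis, given that $2(1-\delta^N)\geq\frac{32}{25}$. For $N=4,5$ we have $A=\frac73$, $h_4=\frac2\pi$, and $h_5=\frac34$. After taking $N$-th powers, the required inequalities are
\[
\Big(\frac8{5\pi}\Big)^4\Big(\frac73\Big)^3\frac{32}{25}>1.09>1,\qquad \frac1{2^5}\Big(\frac73\Big)^4\frac{32}{25}=\frac{2401}{2025}>1 .
\]
For $N\geq6$ we have $h_N\geq h_6=\frac8{3\pi}$ and $A>s:=\frac{N-1}2$. Moreover $s^{1/N}\leq s^{1/(2s)}\leq e^{1/(2e)}<1.21$. Thus
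\[
\frac{4h_N}{N+1}A^{1-1/N}>\frac{2h_N(N-1)}{1.21\,(N+1)}\geq\frac{80}{21\pi\cdot1.21}>1 .
\]
This completes the proof of Proposition \ref{strict}.

\subsection{The jump}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{strict} and Lemmas \ref{closed} and \ref{level}, there is $q_1>q_*$ with $D^*_{q_1}>L_{q_1}$. Fix $q_2>\max\{q_0,q_1\}$ and $J:=[q_1,q_2]$. With $C,\eta$ as in Corollary \ref{gap}(i), choose $m_0>0$ such that $C(2m_0)^\eta<c_N\min_{q\in J}L_q^r$.

Consider least energy solutions $(u_n,v_n)$ with exponents $(p^*(q^{(n)})-\eps_n,q^{(n)})$, where $q^{(n)}\to q$ in $J$, $\eps_n\downarrow0$, and $m(v_n)\to m$. By \eqref{lim} and Corollary \ref{gap}(i),
\[
L_q^r\leq(D_q^*)^r\leq L_q^r(1-c_Nm)+Cm^{1+\eta}.
\]
Therefore
\begin{equation}\label{alt}
m=0\qquad\text{or}\qquad m>2m_0,
\end{equation}
and the first alternative is impossible if $q=q_1$.

Together with Theorem \ref{notodd}, this gives $\eps_0>0$ such that the following holds for $\eps\in(0,\eps_0)$, $q\in J$, and $p=p^*(q)-\eps$. The pair $(p,q)$ satisfies \eqref{sub}, and no least energy solution has $m(v)\in[m_0,2m_0]$. All of them have $m(v)>2m_0$ if $q=q_1$, and $m(v)<m_0$ if $q=q_2$.

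Fix such an $\eps$. Let $J_+$ be the set of $q\in J$ for which some least energy solution has $m(v)\geq2m_0$, and $J_-$ the set for which some least energy solution has $m(v)\leq m_0$. These sets are nonempty, they cover $J$, and they are closed by Lemma \ref{closed}. Since $J$ is connected, they share a point $q_\eps$, which cannot be $q_1$ or $q_2$. This gives the two solutions, and $m(\hat v_\eps)\to0$ follows from \eqref{alt}.
\end{proof}

\section{Further results: sublinear systems in the disc}\label{sec:disc}

Let $\Omega=B$ be the unit disc, $pq<1$, and $D:=D_{p,q}$. Write $h_o$ and $h_e$ for the odd and even parts of $h$ under $x\mapsto-x$. We combine polarization, as in \cite{BWW,ST}, with a planar nodal domain argument; see \cite{Ke} for the corresponding linear question. We use the auxiliary symmetric operator
\[
\tK h:=Kh_o+K_0h_e,
\]
where $K_0$ is the inverse of the Dirichlet Laplacian. On $\partial B$, the function $\tK h$ is odd and its normal derivative is even. Let $\tD$ be the supremum of $\int f\tK g$ over all $f,g$ with $\|f\|_\alpha=\|g\|_\beta=1$. It is attained, by compactness. By Lagrange multipliers and elliptic regularity, maximizers have the form $f=|u|^{p-1}u$, $g=|v|^{q-1}v$, with $\tD u=\tK g$, $\tD v=\tK f$, and $u,v\in C^2(\overline B)$.

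\subsection{Comparison of maximizers}
We need two positivity properties, for bounded $h\not\equiv0$.
\begin{itemize}
\item[(P1)] Let $T\in\{K,\tK\}$, $|e|=1$, and $s:=\sgn(x\cdot e)$. If $h$ is odd under reflection in $\{x\cdot e=0\}$ and $sh\geq0$, then $sTh>0$ in $\overline B\cap\{x\cdot e\neq0\}$.
\item[(P2)] Let $T=\tK$ and $s:=1$. If $h$ is even and $h\geq0$, then $Th>0$ in $B$.
\end{itemize}
The second is the strong maximum principle. For the first, take $e=e_1$. Then $w:=Th$ is superharmonic and nonconstant in the right half-disc, and vanishes on $\{x_1=0\}$. At a minimum point $x$ on the open arc, Hopf's lemma would give $\partial_\nu w(x)<0$. This is impossible for $T=K$. For $T=\tK$, the point $(x_1,-x_2)$ would be a minimum point with the opposite normal derivative, which is also impossible.

Let $(T,D_T)$ be $(K,D)$ or $(\tK,\tD)$. Suppose that $\|F\pm a\|_\alpha=\|H\pm b\|_\beta=1$, $|a'|\leq|a|$, and $|b'|\leq|b|$; if $T=K$, suppose also that all these functions have zero average. By convexity, $\frac12\sum_\pm\|F\pm a'\|_\alpha^\alpha\leq1$, and likewise for $H\pm b'$. Since $pq<1$ means $\frac1\alpha+\frac1\beta<1$, H\"older's inequality gives
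\begin{equation}\label{flip}
\int F\,TH+\int a'\,Tb'=\frac12\sum_\pm\int(F\pm a')\,T(H\pm b')\leq D_T .
\end{equation}

\begin{lemma}\label{order}
Let $(F\pm a,H\pm b)$ be two maximizers for $D_T$. Assume that $a$ and $b$ have the symmetry in \textup{(P1)}, or that they are even and $T=\tK$. Then, with the corresponding $s$, the functions $sa$ and $sb$ are both nonnegative or both nonpositive. In particular, for every maximizer, $u$ and $v$ are foliated Schwarz symmetric about a common vector.
\end{lemma}

\begin{proof}
We have $\int FTH+\int aTb=D_T$. Taking $a'=s|a|$ and $b'=s|b|$ in \eqref{flip}, we get
\[
\int(sa)^+\,sT\big(s(sb)^-\big)+\int(sa)^-\,sT\big(s(sb)^+\big)\leq0 .
\]
By the Euler--Lagrange equations, $a\equiv0$ if and only if $b\equiv0$. The first claim now follows from (P1) or (P2). Applied to a maximizer and its mirror image, it shows that on each half-disc $u$ and $v$ lie both above or both below their reflections. By \cite[Proposition 3.2]{SW}, this is equivalent to the second claim.
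\end{proof}

\begin{prop}\label{twist}
Every maximizer for $\tD$ is odd. Consequently, $\tD\leq D$.
\end{prop}

\begin{proof}
We may assume foliated Schwarz symmetry about $e_1$. In polar coordinates $(\rho,\vartheta)$, this gives $u_\vartheta\sin\vartheta\leq0$ and $v_\vartheta\sin\vartheta\leq0$. Suppose that $(f,g)$ is not odd. The pair $-(f,g)(-\,\cdot)$ is a maximizer with the same symmetry. By Lemma \ref{order}, and exchanging the two pairs if needed, $f_e$ and $g_e$ are nonnegative and nonzero. Hopf's lemma gives $u_\rho,v_\rho<0$ on $\partial B$.

Let $\Psi:=\tD^{-1}\big(\frac{|u|^{p+1}}{p+1}+\frac{|v|^{q+1}}{q+1}\big)$. The field $v_{x_1}\nabla u+u_{x_1}\nabla v+(\Psi-\nabla u\cdot\nabla v)e_1$ is divergence free; this is a Rellich identity, cf.\ \cite{Mi}. Hence
\[
\int_{\partial B}(u_\rho v_\rho-u_\vartheta v_\vartheta+\Psi)\cos\vartheta=\int_{\partial B}(u_\rho v_\vartheta+v_\rho u_\vartheta)\sin\vartheta .
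\]
The left integrand is odd and the right one is nonnegative. So $u_\vartheta=v_\vartheta=0$ on $\partial B$, and thus $u=v=0$ there. The functions $f_o,g_o$ are odd in $x_1$ and nonnegative for $x_1>0$, and $Kf_o=Kg_o=0$ on $\partial B$. By (P1), $f_o=g_o=0$. Being even and foliated Schwarz symmetric, $u$ and $v$ are radial. They are positive in $B$ by (P2).

We exclude this case by testing with derivatives, as in \cite{AP,ST}. Let $\chi$ be the indicator function of a smaller concentric disc. We expand the quotient at $(f+\tau\chi f_{x_1},g+\tau\chi g_{x_1})$ in $\tau$. The first order terms vanish by parity, and the second order terms give
\[
2\int\chi f_{x_1}K(\chi g_{x_1})\leq\tD\int\chi\,(f_{x_1}u_{x_1}+g_{x_1}v_{x_1}).
\]
Since $u'(1),v'(1)<0$, we have $f_{x_1},g_{x_1}\in L^t(B)$ for some $t>1$, and we may let $\chi\uparrow1$. The equations give $u''(1)=-u'(1)$, so $Kg_{x_1}=\tD(u_{x_1}+u'(1)x_1)$; the same holds for $Kf_{x_1}$ and $v$. We obtain
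\[
0\geq u'(1)\int x_1f_{x_1}+v'(1)\int x_1g_{x_1}=-u'(1)\int f-v'(1)\int g>0,
\]
a contradiction.
\end{proof}

\subsection{Oddness and uniqueness}

\begin{proof}[Proof of Theorem \ref{disc}]
Let $(f,g)$ be a maximizer for $D$, foliated Schwarz symmetric about $e_1$. The function $z:=Du_e$ is even in both variables, solves $-\Delta z=g_e$ with $\partial_\nu z=0$, and has the same sign as $f_e$ at each point. Suppose that $z\not\equiv0$. Then $z$ changes sign, because $\int f_e=0$.

\emph{Step 1: choice of a level.} Consider the set of $t\in\R$ for which a path in $\{x\in\overline B:z>t\}$ joins two antipodal points of $\partial B$, and the analogous set for $\{z<t\}$. Both sets are open and nonempty. They are disjoint, since any two such paths intersect. So some $t$ belongs to neither.

Let $\Gamma_1:=\{x_1=0\}$, $\Gamma_2:=\{x_2=0\}$, and $\Gamma_3:=\partial B$. A component of $\{x\in\overline B:z\neq t\}$ meeting all three sets would be invariant under both coordinate reflections, and would contain antipodal boundary points. Hence each component misses some $\Gamma_j$. Let $O_j$ be the union of the components for which $j$ is the least such index. Each $O_j$ is invariant under both reflections.

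\emph{Step 2: a competitor for $\tD$.} Put $s_1:=\sgn x_1$, $s_2:=\sgn x_2$, $s_3:=1$, and
\[
\zeta_j:=|z-t|\mathbf 1_{O_j},\qquad a_j:=|f_e|\mathbf 1_{O_j},\qquad b_j:=|g_e|\mathbf 1_{O_j},\qquad w_j:=s_j\tK(s_jb_j).
\]
The function $\zeta_j$ is Lipschitz and vanishes on $\Gamma_j$. For $0\leq\phi\in H^1(B)$, test the equation for $z$ with $\sgn(z-t)\min\{\zeta_j/\tau,1\}\phi$ and let $\tau\downarrow0$. This gives $\int\nabla\zeta_j\cdot\nabla\phi\leq\int b_j\phi$. The function $w_j$ also vanishes on $\Gamma_j$, and $\int\nabla w_j\cdot\nabla\phi=\int b_j\phi$ whenever $\phi=0$ on $\Gamma_j$. Taking $\phi=(\zeta_j-w_j)^+$, we find $\zeta_j\leq w_j$.

Let $a':=\sum s_ja_j$ and $b':=\sum s_jb_j$. Different summands have different parities, so
\begin{equation}\label{chain}
\int f_eKg_e=\int f_e(z-t)\leq\sum_j\int a_j\zeta_j\leq\sum_j\int a_jw_j=\int a'\tK b' .
\end{equation}
On the other hand, $|a'|\leq|f_e|$ and $|b'|\leq|g_e|$. By \eqref{flip} and Proposition \ref{twist},
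\[
\int f_oKg_o+\int a'\tK b'\leq\tD\leq D=\int f_oKg_o+\int f_eKg_e .
\]
Thus equality holds throughout \eqref{chain}.

\emph{Step 3: conclusion.} Equality in the first inequality gives $z(z-t)\geq0$. As $z$ takes all values near $0$, we must have $t=0$. Then $a_j>0$ on $O_j$, and equality in the second gives $|z|=w_j$ on $\overline{O_j}$. Choose $j$ with $O_j\neq\emptyset$. By (P1) or (P2), $w_j>0$ in $B\setminus\Gamma_j$. So $O_j\cap B$ is both open and closed in $B\setminus\Gamma_j$. By symmetry, $z$ has one sign in $B\setminus\Gamma_j$, a contradiction.

Hence $u$ is odd, and so is $v$, because $g=-D\Delta u$. By foliated Schwarz symmetry and (P1), $u$ and $v$ are odd in $x_1$, even in $x_2$, and positive for $x_1>0$. Two maximizers with these properties are ordered on $\{x_1>0\}$ by Lemma \ref{order}. Since they have the same norms, they coincide.
\end{proof}

\end{document}
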